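\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theoremintro}{Theorem}
\renewcommand{\theTheoremintro}{\Alph{Theoremintro}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title[Envelope maps of Lipschitz-free $p$-spaces]
{A short proof that the envelope map of a Lipschitz-free $p$-space is one-to-one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
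Albiac and Ansorena answered a question of Kalton by showing that the Banach
envelope map of $\F_p(\Mt)$ is one-to-one for every metric space $\Mt$ and
every $0<p<1$. We give a short proof that needs only McShane's extension
theorem and finite-dimensional convexity. On vectors supported on $n$ points,
the quasi-norm of $\F_p(\Mt)$ is at most $n^{1/p-1}$ times the norm of
$\F(\Mt)$, and this loss is absorbed by the tail of any nonincreasing
$p$-summable sequence. The method also applies to $q$-Banach envelopes.
\end{abstract}

\maketitle

\section{Introduction and background}\noindent
The \emph{Banach envelope} of a quasi-Banach space $X$ is the Banach space
through which all operators from $X$ into Banach spaces pass. More precisely,
it is a Banach space $\widehat X$ with a linear contraction
$J_X\colon X\to\widehat X$, the \emph{envelope map}, such that every bounded
operator from $X$ into a Banach space factors through $J_X$ uniquely and with
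the same norm. The kernel of $J_X$ consists of the vectors that $X^*$
annihilates, so $J_X$ is one-to-one exactly when $X^*$ separates the points of
$X$. This property cannot be tested on a dense subspace
\cite[Theorem~2]{AAW}, which makes it delicate for spaces defined by
completion.

The Lipschitz-free $p$-spaces, introduced in \cite{AK} and developed in
\cite{AACD}, are spaces of this kind. We recall their construction, over the
real field. Let $0<p\le1$ and let $(\Mt,d)$ be a $p$-metric space with base
point $0$. This means that $d^p$ is a metric, as happens whenever $d$ is one.
Denote by $\Pt(\Mt)$ the vector space with basis
$(\delta(x))_{x\in\Mt\setminus\{0\}}$, and set $\delta(0)=0$. For
$\mu=\sum_x c_x\delta(x)\in\Pt(\Mt)$ define
\begin{equation}\label{eq:norm}
\norm{\mu}_p=\sup\Big\lVert\sum_x c_xf(x)\Big\rVert_X,
\end{equation}
where $X$ ranges over the $p$-normed spaces and $f\colon\Mt\to X$ over the
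$1$-Lipschitz maps vanishing at $0$. This is a $p$-norm
\cite[Theorem~4.10]{AACD}, and $\F_p(\Mt)$ is the corresponding completion of
$\Pt(\Mt)$. For $p=1$ one obtains the usual Lipschitz-free space $\F(\Mt)$.

If $\Mt$ is a metric space, then $\norm{\cdot}_1\le\norm{\cdot}_p$ because
normed spaces are $p$-normed. Hence the identity of $\Pt(\Mt)$ extends to a
contraction
\[
J_p[\Mt]\colon\F_p(\Mt)\to\F(\Mt),
\]
which is the envelope map of $\F_p(\Mt)$ \cite[Proposition~4.20]{AACD}. Kalton
asked what happens to its injectivity on passing to the completion.

\begin{Question}[{\cite[Section~4]{AK}}]
Can a nonzero vector of $\F_p(\Mt)$ be sent to zero by $J_p[\Mt]$?
\end{Question}

Albiac and Ansorena \cite{AA1} showed that it cannot. The purpose of this note
is to give an elementary proof of their theorem.

\begin{Theoremintro}[Main Theorem]\label{thm:main}
For every pointed metric space $\Mt$ and every $0<p<1$, the map $J_p[\Mt]$ is
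one-to-one. Equivalently, $\F_p(\Mt)^*$ separates the points of $\F_p(\Mt)$.
\end{Theoremintro}

The proof in \cite{AA1} places $\Mt$ inside an $\mathcal L_\infty$-space and
projects onto finite-dimensional subspaces. It depends on two substantial
results: the theorem of C\'uth and Raunig \cite{CR} that inclusions of metric
spaces induce isomorphic embeddings of Lipschitz-free $p$-spaces, and the
existence of a Schauder basis of $\F_p(\RR^d)$ \cite{AACD2}. A second proof,
which also covers $q$-Banach envelopes, appears in \cite[Theorem~4.7]{AA2}. It
uses a more general embedding theorem, obtained from Whitney covers and the
Nagata dimension of trees, together with finite-dimensional decompositions of
Lipschitz-free $p$-spaces over nets in anti-snowflaked Euclidean spaces.

We use none of these results. Instead, we expand a vector in the kernel as a
series of molecules with nonincreasing $p$-summable coefficients. Its $n$th
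partial sum is the negative of the tail in $\F(\Mt)$, and so has norm
$o(n^{1-1/p})$ there. That partial sum involves only $O(n)$ points, so
measuring it in $\F_p(\Mt)$ costs only a factor $O(n^{1/p-1})$. The partial
sums therefore tend to zero in $\F_p(\Mt)$.

The ingredients are classical. The tail estimate is a form of Stechkin's lemma
\cite{Stechkin}, and pairing it with a Bernstein-type inequality of matching
exponent is a standard device in nonlinear approximation; see \cite{DeVore}
and, for redundant dictionaries, \cite{GN}. To our knowledge this device has
not been applied to Kalton's question before.

The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:prep} and
\ref{sec:proof}. Section~\ref{sec:q}, which is not needed for it, recovers
\cite[Theorem~4.7]{AA2} by the same method.

\section{Preparatory results}\label{sec:prep}\noindent
From now on $\Mt$ has at least two points, the other case being trivial. By a
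\emph{molecule} we mean a vector
\[
m_{x,y}=\frac{\delta(x)-\delta(y)}{d(x,y)},\qquad x,y\in\Mt,\quad x\ne y.
\]
Molecules span $\Pt(\Mt)$ and satisfy $m_{y,x}=-m_{x,y}$ and
$\norm{m_{x,y}}_p\le1$. Given $0\in\Nt\subset\Mt$, we say that
$\mu\in\Pt(\Mt)$ is \emph{supported on} $\Nt$ if it lies in the linear span of
$\delta(\Nt)$.

Our first statement is standard (for part (i) see \cite{AACD}), and we include
its proof for completeness.

\begin{Proposition}\label{prop:series}
Let $0<p\le1$ and let $\Mt$ be a pointed $p$-metric space.
\begin{enumerate}
\item[(i)] If $\mu\in\Pt(\Mt)$, then $\norm{\mu}_p^p$ is the infimum of
$\sum_j a_j^p$ over all finite expansions $\mu=\sum_j a_jm_j$ into molecules
with $a_j\ge0$.
\item[(ii)] Every $\mu\in\F_p(\Mt)$ can be written as
$\mu=\sum_{j=1}^\infty a_jm_j$, where the $m_j$ are molecules,
$a_1\ge a_2\ge\dots\ge0$, and $\sum_{j=1}^\infty a_j^p<\infty$.
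\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Call the infimum $\rho(\mu)^p$. The $p$-triangle inequality gives
$\norm{\mu}_p\le\rho(\mu)$. Conversely, $\rho$ is a $p$-seminorm with
$\rho(\delta(x)-\delta(y))\le d(x,y)$. Taking $X=\Pt(\Mt)/\rho^{-1}(0)$ in
\eqref{eq:norm}, with $f(x)$ the class of $\delta(x)$, gives
$\rho(\mu)\le\norm{\mu}_p$.

(ii) By density, $\mu=\sum_{k=1}^\infty\nu_k$ with $\nu_k\in\Pt(\Mt)$ and
$\sum_k\norm{\nu_k}_p^p<\infty$. Use (i) to expand each $\nu_k$ within
$2^{-k}$ of the infimum, and concatenate the expansions. The resulting series
has $p$-summable coefficients, so it converges unconditionally, and its sum is
$\mu$. List its nonzero terms in nonincreasing order of their coefficients,
appending zero terms if the list is finite.
\end{proof}

The next lemma is the Bernstein-type inequality. Its proof uses two classical
theorems. By McShane's theorem \cite{McShane}, a real $1$-Lipschitz function on
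a subset of a metric space has a $1$-Lipschitz extension to the whole space. By
Carath\'eodory's theorem \cite[Theorem~17.1]{Rock}, each point in the convex
hull of a subset of $\RR^{n-1}$ is a convex combination of $n$ points of that
subset, repetitions allowed.

\begin{Lemma}\label{lem:count}
Let $\Mt$ be a pointed metric space and $0<p<1$. If $\mu\in\Pt(\Mt)$ is
supported on a set $\Nt\ni0$ with $n$ points, then
\[
\norm{\mu}_p\le n^{1/p-1}\norm{\mu}_1.
\]
\end{Lemma}

\begin{proof}
We may assume that $\norm{\mu}_1=1$. The span $V$ of $\delta(\Nt)$ has
dimension $n-1$. Let $K\subset V$ be the convex hull of the molecules $m_{x,y}$
with $x,y\in\Nt$. It is compact and contains the origin.

If $\mu\notin K$, some linear functional $\varphi$ on $V$ satisfies
$\varphi\le1$ on $K$ and $\varphi(\mu)>1$. Then $x\mapsto\varphi(\delta(x))$ is
$1$-Lipschitz on $\Nt$ and vanishes at $0$. Using its McShane extension in
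\eqref{eq:norm} gives $\norm{\mu}_1\ge\varphi(\mu)>1$, a contradiction.

Thus $\mu\in K$, and by Carath\'eodory's theorem $\mu=\sum_{i=1}^n t_im_i$ with
molecules $m_i$, $t_i\ge0$ and $\sum_i t_i=1$. By concavity of $t\mapsto t^p$,
\[
\norm{\mu}_p^p\le\sum_{i=1}^n t_i^p\le n^{1-p}.\qedhere
\]
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $J_p[\Mt](\mu)=0$. Write $\mu=\sum_{j=1}^\infty a_jm_j$ as in
Proposition~\ref{prop:series}(ii), and put
\[
A=\sum_{j=1}^\infty a_j^p,\qquad \mu_n=\sum_{j=1}^n a_jm_j.
\]
Since $J_p[\Mt]$ is continuous and fixes molecules, the same series converges
to zero in $\F(\Mt)$. Hence $\norm{\mu_n}_1\le\sum_{j>n}a_j$. Counting the base
point, $\mu_n$ is supported on at most $2n+1\le3n$ points, so
Lemma~\ref{lem:count} gives
\[
\norm{\mu_n}_p\le(3n)^{1/p-1}\sum_{j>n}a_j
=\sum_{j>n}\big(3n\,a_j^p\big)^{1/p-1}a_j^p .
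\]
For $j>n$, monotonicity yields $n\,a_j^p\le a_1^p+\dots+a_n^p\le A$. Therefore
\[
\norm{\mu_n}_p\le(3A)^{1/p-1}\sum_{j>n}a_j^p\xrightarrow[n\to\infty]{}0 .
\]
As $\mu_n\to\mu$ in $\F_p(\Mt)$, we conclude that $\mu=0$.
\end{proof}

\section{Extension to \texorpdfstring{$q$}{q}-Banach envelopes}\label{sec:q}\noindent
Let $0<p<q\le1$ and let $\Mt$ be a pointed $q$-metric space. The identity of
$\Pt(\Mt)$ again extends to a contraction
$J_{p,q}[\Mt]\colon\F_p(\Mt)\to\F_q(\Mt)$. McShane's theorem is no longer
available, so an efficient expansion of a vector may need points outside its
support. It is enough to show that it needs only a few of them. The reduction
to independent molecules below is akin to the computation of the norm by trees
in \cite[Theorem~2.2]{CR}, and the final count is the usual one for Steiner
trees \cite{GP}.

\begin{Lemma}\label{lem:countq}
If $\mu\in\Pt(\Mt)$ is supported on a set $\Nt\ni0$ with $n$ points, then
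\[
\norm{\mu}_p\le(2n)^{1/p-1/q}\norm{\mu}_q.
\]
\end{Lemma}

\begin{proof}
Assume $\mu\ne0$ and fix $C>\norm{\mu}_q$. By Proposition~\ref{prop:series}(i)
there are expansions $\mu=\sum_{j=1}^k a_jm_{x_j,y_j}$ with $a_j\ge0$ and
$\sum_j a_j^q\le C^q$. Choose one with $k$ minimal, so that every $a_j$ is
positive, and let $W$ be the set of all the points $x_j$ and $y_j$.

The molecules $m_{x_j,y_j}$ are linearly independent. Otherwise
$\sum_j b_jm_{x_j,y_j}=0$ with some $b_j>0$. The set
\[
I=\{t\in\RR\colon a_j+tb_j\ge0\text{ for all }j\}
\]
is a closed interval that contains $0$ and is bounded below. The function
$h(t)=\sum_j(a_j+tb_j)^q$ is concave on $I$, and it is nondecreasing if $I$ is
unbounded, since then no $b_j$ is negative. In either case $h(t)\le h(0)$ at
some endpoint $t$ of $I$. One of the coefficients $a_j+tb_j$ vanishes there,
which contradicts the minimality of $k$. In particular, $k\le\abs{W}$.

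Next, each $z\in W\setminus\Nt$ belongs to at least three of the pairs
$\{x_j,y_j\}$. Indeed, the coefficient of $\delta(z)$ in $\mu$ is zero, so $z$
belongs to at least two. If it belonged to exactly two, the corresponding terms
would be $c(\delta(x)-\delta(z))$ and $c(\delta(z)-\delta(y))$ with $c>0$, and
$x\ne y$ by independence. Since $d(x,y)^q\le d(x,z)^q+d(z,y)^q$, replacing them
with the single term $c\,d(x,y)\,m_{x,y}$ would again contradict minimality.

Counting the endpoints of the $k$ pairs, we obtain
\[
2k\ge3\abs{W\setminus\Nt}+\abs{W\cap\Nt}\ge3\abs{W}-2n\ge3k-2n,
\]
that is, $k\le2n$. By H\"older's inequality,
\[
\norm{\mu}_p\le\Big(\sum_{j=1}^k a_j^p\Big)^{1/p}\le(2n)^{1/p-1/q}\,C.
\]
Letting $C$ decrease to $\norm{\mu}_q$ finishes the proof.
\end{proof}

\begin{Theorem}[{\cite[Theorem~4.7]{AA2}}]
For $0<p<q\le1$ and every pointed $q$-metric space $\Mt$, the map
$J_{p,q}[\Mt]$ is one-to-one.
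\end{Theorem}

\begin{proof}
Let $J_{p,q}[\Mt](\mu)=0$, and define $a_j$, $A$ and $\mu_n$ as in
Section~\ref{sec:proof}. Now $\norm{\mu_n}_q^q\le\sum_{j>n}a_j^q$. By
Lemma~\ref{lem:countq} and the inequality $n\,a_j^p\le A$ for $j>n$,
\[
\norm{\mu_n}_p^q\le(6n)^{q/p-1}\sum_{j>n}a_j^q
\le(6A)^{q/p-1}\sum_{j>n}a_j^p\xrightarrow[n\to\infty]{}0.
\]
Hence $\mu=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA1}
F.~Albiac and J.~L. Ansorena,
\emph{On Banach envelopes and duals of Lipschitz-free $p$-spaces for $0<p<1$},
arXiv:2508.00490 (2025).

\bibitem{AA2}
F.~Albiac and J.~L. Ansorena,
\emph{Lipschitz extensions into $p$-Banach spaces, and canonical embeddings of
Lipschitz-free $p$-spaces for $0<p<1$}, arXiv:2603.28193 (2026).

\bibitem{AACD}
F.~Albiac, J.~L. Ansorena, M.~C\'uth, and M.~Doucha,
\emph{Lipschitz free $p$-spaces for $0<p<1$},
Israel J. Math. \textbf{240} (2020), 65--98.

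\bibitem{AACD2}
F.~Albiac, J.~L. Ansorena, M.~C\'uth, and M.~Doucha,
\emph{Structure of the Lipschitz free $p$-spaces $\F_p(\mathbb Z^d)$ and
$\F_p(\RR^d)$ for $0<p\le1$}, Collect. Math. \textbf{73} (2022), 337--357.

\bibitem{AAW}
F.~Albiac, J.~L. Ansorena, and P.~Wojtaszczyk,
\emph{On a `philosophical' question about Banach envelopes},
Rev. Mat. Complut. \textbf{34} (2021); arXiv:2003.07742.

\bibitem{AK}
F.~Albiac and N.~J. Kalton,
\emph{Lipschitz structure of quasi-Banach spaces},
Israel J. Math. \textbf{170} (2009), 317--335.

\bibitem{CR}
M.~C\'uth and T.~Raunig,
\emph{Canonical embedding of Lipschitz-free $p$-spaces},
Banach J. Math. Anal. \textbf{18} (2024); arXiv:2311.02920.

\bibitem{DeVore}
R.~A. DeVore, \emph{Nonlinear approximation},
Acta Numer. \textbf{7} (1998), 51--150.

\bibitem{GP}
E.~N. Gilbert and H.~O. Pollak, \emph{Steiner minimal trees},
SIAM J. Appl. Math. \textbf{16} (1968), 1--29.

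\bibitem{GN}
R.~Gribonval and M.~Nielsen,
\emph{Nonlinear approximation with dictionaries. II. Inverse estimates},
Constr. Approx. \textbf{24} (2006), 157--173.

\bibitem{McShane}
E.~J. McShane, \emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Rock}
R.~T. Rockafellar, \emph{Convex analysis},
Princeton University Press, Princeton, NJ, 1970.

\bibitem{Stechkin}
S.~B. Stechkin, \emph{On absolute convergence of orthogonal series},
Dokl. Akad. Nauk SSSR \textbf{102} (1955), 37--40.

\end{thebibliography}

\end{document}
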